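\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fuk}{D^b\mathrm{Fuk}}
\newcommand{\Coh}{D^b\mathrm{Coh}}
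\newcommand{\MF}{\mathrm{MF}}
\newcommand{\HMF}{\mathrm{HMF}}
\newcommand{\orb}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\ms}{ss}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\age}{age}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Cusp singularities with non-abelian group action]{Homological mirror symmetry between orbifold hypersurfaces and cusp singularities with non-abelian group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an invertible polynomial in $n\ge3$ variables and let $\Gamma$ be any group of monomial matrices preserving the cusp polynomial $F=f^T-s\,x_1\cdots x_n$. We prove that the orbit category of the Fukaya--Seidel category of $F$, for the microlocal action of $\Gamma$, is the derived category of an orbifold quotient of the hypersurface $f=0$, twisted by an explicit cocycle. For three variables and diagonal groups such an equivalence was conjectured by Ebeling and Takahashi, who verified its numerical consequences. We also extend their equalities of genera, of Dolgachev and Gabrielov numbers, and of Euler numbers to an equality of all orbifold Hodge numbers, for diagonal groups and Calabi--Yau or general type hypersurfaces of any dimension.
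\end{abstract}
\maketitle

\section*{Introduction}
Homological mirror symmetry for singularities compares categories of vanishing cycles with categories of coherent sheaves. Let $f$ be an invertible polynomial in three variables and $G$ a group of diagonal symmetries which contains the exponential grading operator. Ebeling and Takahashi \cite{ET} compared the orbifold curve $\cX_{(f,G)}=[f^{-1}(0)\setminus\{0\}/\widetilde G]$ with the cusp singularity $F=f^T-x_1x_2x_3$, on which the dual group $G^T$ acts. Their main theorem expresses the genus, the isotropy orders and the stringy Euler number of the curve by invariants of $(F,G^T)$. They presented it as evidence for the following statement.

\begin{conjecture}[\cite{ET}]\label{conj}
There are triangulated equivalences
\[
\Coh\,\cX_{(f,G)}\simeq\Fuk(F)\orb G^T,\qquad \HMF^{\widetilde G}(f)\simeq\Fuk(f^T)\orb G^T .
\]
\end{conjecture}

For the trivial group $G^T$, the first equivalence is due to Keating \cite{Ke}. The second was proved by Futaki and Ueda \cite{FU} for Brieskorn--Pham polynomials and trivial $G^T$, and its analogue in two variables by Habermann \cite{Ha}. Gammage \cite{Ga} outlines a general approach to it by deformation theory, from joint work with J.~Smith. Basalaev and Takahashi \cite{BT} identified Frobenius manifolds of pairs $(F,G^T)$ with those of orbifold projective lines. For toric hypersurfaces and suitable Landau--Ginzburg mirrors, Hodge numbers are compared in \cite{GKR,HL} and categories in \cite{AA,Na1}. Non-abelian groups $G\rtimes S$, where $S$ permutes the variables, were studied on the level of numerical invariants by Ebeling and Gusein-Zade \cite{EG}, following an idea of Takahashi, under a parity condition on $S$.

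We strengthen the theorem of \cite{ET} in three ways. The equalities become an equivalence of categories, the number $n\geq 3$ of variables is arbitrary, and $G^T$ is replaced by an arbitrary group $\Gamma$ of monomial matrices preserving $F=f^T-s\,x_1\cdots x_n$. Let $G^T$ be the diagonal part of $\Gamma$ and $S=\Gamma/G^T$. We prove (Theorem~\ref{thm:main})
\[
\Fuk(F)\orb\Gamma\;\simeq\;\Coh\bigl([\cX_{(f,G)}/S],\epsilon_\Gamma\bigr),
\]
together with the corresponding statement for $f^T$. The cocycle $\epsilon_\Gamma$ is explicit, and it is trivial for $\Gamma=G^T\rtimes S$. There is no parity condition. If the hypersurface is of general type, the left hand side belongs to the \emph{germ} of $F$ at the origin, and the other critical points of $F$ do not contribute. For diagonal groups and hypersurfaces of Calabi--Yau or general type we also prove the equality of all orbifold Hodge numbers (Theorem~\ref{thm:hodge}).

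The statement depends on two conventions. First, we use the definition of the Fukaya--Seidel category as a partially wrapped Fukaya category \cite{GPS1,GPS2}. We do not prove its folklore comparison with Seidel's directed category. Second, \cite{ET} does not specify how the group acts on this category. We show that the category consists of microlocal sheaves on a $\Gamma$-invariant Lagrangian cone, and we let $\Gamma$ act by quantized contact transformations. We do not compare this action with one constructed by Floer theory.

The proof builds on Nadler's treatment \cite{Na1} of the function $x_1\cdots x_n$ by conic sheaves, on the coherent-constructible correspondence \cite{Bo,FLTZ,Ku}, and on the comparison theorem of \cite{GPS2}. The Lagrangian cone is found by tropical degeneration, as in \cite{GS,Zh} for hypersurfaces in tori, but we use convex hypersurfaces in contact spheres in place of a computation of the skeleton. We then embed both the sheaves and the matrix factorizations into one category, built from $n$ copies of a one-variable model. All monomial matrices in question act on it, so the resulting equivalence is equivariant.

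Section~\ref{s:inv} introduces the groups and the orbifolds. In Section~\ref{s:fuk} we replace the Milnor fiber by a toric stop. Sections~\ref{s:mf} and~\ref{s:sh} construct the two embeddings and show that they have the same image. The main theorems are proved in Section~\ref{s:mirror}, and Section~\ref{s:ex} contains examples.

Categories are $\CC$-linear, pretriangulated and idempotent complete dg categories, and functors and colimits are derived. We write $\e[a]=e^{2\pi\sqrt{-1}a}$, componentwise for vectors, and $\ZZ^n_0=\{m\in\ZZ^n\mid\sum m_i=0\}$.

\section{Invertible polynomials with monomial symmetries}\label{s:inv}
Let $n\ge3$ and let $E$ be an $n\times n$ matrix with $\det E\ne0$ and columns $v_1,\dots,v_n\in\ZZ_{\ge0}^n$. Put
\[
f(y)=\sum_{i=1}^n\prod_{j=1}^ny_j^{E_{ij}},\qquad f^T(x)=\sum_{j=1}^nx^{v_j}.
\]
We assume that $f$ is \emph{invertible}: both polynomials are weighted homogeneous with positive weights and have an isolated critical point at the origin. Let $q_1,\dots,q_n$ be the weights for which $f$ has degree one. Put
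\[
v_0:=(1,\dots,1)=\sum_{j=1}^nq_jv_j,\qquad \kappa:=1-\sum_{j=1}^nq_j .
\]
For $0\le l\le n$ let $\omega_l$ be the linear form on $\RR^n$ with $\omega_l(v_j)=1$ for all $j\in\{0,\dots,n\}\setminus\{l\}$. The coefficients of $\omega_0$ are the weights of $f^T$, and $\omega_0(v_0)=1-\kappa$.

\begin{lemma}\label{lem:inv}
{\rm (i)} A polynomial $\sum_{j=0}^nc_jx^{v_j}$ with all $c_j\neq0$ has no critical point $x\ne0$ at which all its monomials vanish.

{\rm (ii)} If $\kappa\ge0$, then $\omega_1,\dots,\omega_n$ have positive coefficients.
\end{lemma}
\begin{proof}
No variable divides $f^T$, since $n\geq3$ and the singularity is isolated. So at a point as in (i) at least two coordinates vanish. Then $d(x^{v_0})=0$, and after rescaling the variables the point is critical for $f^T$. This proves (i).

For $l\geq1$ we have $\omega_l(v_l)=1+\kappa/q_l$. So $\omega_l$ and $\omega_0/(1-\kappa)$ lie in the convex set of forms $\omega$ with $\omega(v_0)=1$ and $\omega(v_j)\ge1$ for all $j$. If (ii) fails, this set contains a form $\omega\ge0$ with $\omega(e_i)=0$ for some $i$. Now $f^T$ contains a monomial $x_i^a$ or $x_i^ax_k$. It must be the latter, with $\omega(e_k)\ge1$. Hence $\omega$ is the $k$-th coordinate, and $x_k$ divides $f^T$, a contradiction.
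\end{proof}

\begin{definition}
The \emph{cusp polynomial} is $F=f^T-s\,x_1\cdots x_n$ with $s\in\CC^*$. If $\kappa=0$, we require that the origin is an isolated critical point.
\end{definition}

At a critical point of $F$ we have $x^{v_j}=sq_jx^{v_0}$ for $j\ge1$. By Lemma~\ref{lem:inv}(i), the critical set is finite if $\kappa\ne0$, and only finitely many $s$ are excluded if $\kappa=0$. If $\kappa\neq0$, then $v_0,\dots,v_n$ are affinely independent. All polynomials in Lemma~\ref{lem:inv}(i) then agree up to a constant factor and a rescaling of the variables.

As in \cite{ET}, let $G_f\subset(\CC^*)^n$ be the group of diagonal matrices which multiply $f$ by a constant. It contains the symmetry group $G_f^{\rm fin}$ and the group $\CC^*$ defined by the weights, and $G_0=\CC^*\cap G_f^{\rm fin}$. Its character group is $L_f=\ZZ^n/E^T\ZZ_0^n$. The group of diagonal symmetries of $F$ is $G_0^T={\rm SL}_n(\CC)\cap G^{\rm fin}_{f^T}$. Each $h\in G_0^T$ equals $\e[\beta]$ for some $\beta\in\QQ^n$ with $\sum\beta_i=0$, unique modulo $\ZZ_0^n$. Put
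\[
\hat h:=(\langle v_j,\beta\rangle)_{j=1}^n\in L_f .
\]
The map $h\mapsto\hat h$ is injective. The character $\hat h$ is trivial on $\CC^*$, and on $G_f^{\rm fin}$ it gives the pairing which defines dual groups. Hence for $G_0\subset G\subset G_f^{\rm fin}$ the group $\widetilde G:=\CC^*\cdot G$ has the character group $L_f/G^T$. Put
\[
\cX_{(f,G)}:=\bigl[f^{-1}(0)\setminus\{0\}\big/\widetilde G\bigr].
\]

Let $S_f\subset\mathfrak S_n$ be the group of permutations of $x_1,\dots,x_n$ which preserve $f^T$. It permutes $v_1,\dots,v_n$, and we let it permute $y_1,\dots,y_n$ in the same way. This action preserves $f$. The group of all monomial matrices preserving $F$ is $G_0^T\rtimes S_f$.

\begin{definition}
Let $\Gamma\subset G_0^T\rtimes S_f$ be a subgroup. Define $G$ by $G^T=\Gamma\cap G_0^T$, and let $S$ be the image of $\Gamma$ in $S_f$. For $\varpi\in S$ choose $h_\varpi\in G_0^T$ with $h_\varpi\varpi\in\Gamma$. The \emph{dual} of $\Gamma$ is the group $\widetilde G\rtimes S$ with the $2$-cocycle
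\[
\epsilon_\Gamma(t\varpi,t'\varpi'):=\hat h_\varpi(\varpi t'\varpi^{-1})^{-1}\qquad(t,t'\in\widetilde G).
\]
\end{definition}

The cocycle does not depend on the choice of the $h_\varpi$. We write $\Coh([\cX_{(f,G)}/S],\epsilon_\Gamma)$ for the derived category of coherent sheaves on $f^{-1}(0)\setminus\{0\}$ with a projective action of $\widetilde G\rtimes S$ with multiplier $\epsilon_\Gamma$. The category $\HMF^{\widetilde G\rtimes S}(f,\epsilon_\Gamma)$ of matrix factorizations is defined in the same way.

\section{Fukaya--Seidel categories and toric stops}\label{s:fuk}
Let $\Sph\subset\CC^n$ be the unit sphere. For a closed subset $K\subset\Sph$ let $\cW(K)$ be the category of perfect modules over the partially wrapped Fukaya category of $\CC^n$ with stop $K$ \cite{GPS1}. An inclusion $K\supset K'$ gives a functor $\cW(K)\to\cW(K')$. We call $c$ a \emph{convex level} of a $C^1$ function $g$ if there is a contact vector field $X$ with $Xg>0$ on $\{g=c\}$.

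\begin{lemma}\label{lem:stops}
{\rm (i)} If $K_1\supset K_2\supset\cdots$ and all $\cW(K_l)\to\cW(K_{l+1})$ are equivalences, then so is $\cW(K_1)\to\cW(\bigcap K_l)$.

{\rm (ii)} If all levels of $g$ in $[c,c']$ are convex, then $\cW(\{g\ge c\})\to\cW(\{g\ge c'\})$ is an equivalence.

{\rm (iii)} If $c$ is a convex level of every member of a continuous path $g_\tau$ of $C^1$ functions, then the categories $\cW(\{g_\tau\ge c\})$ are equivalent.
\end{lemma}
\begin{proof}
The cohomology of a morphism complex is a direct limit of Floer cohomology groups over positive isotopies avoiding the stop. A Lagrangian, an isotopy or a homotopy of isotopies which avoids $\bigcap K_l$ avoids some $K_l$. This gives (i).

Suppose that $K\supset K'$, that a contact flow $\phi_t$, $t\ge0$, maps each of these sets into itself, and that $\phi_T(K)\subset K'$. Extend it to a Hamiltonian flow. Then $\phi_{-T}$ induces a functor $\cW(K')\to\cW(K)$. Since $\phi_{-t}$ moves Lagrangians inside the complement of either stop, both composites with $\cW(K)\to\cW(K')$ are isomorphic to the identity on cohomology. If $c$ is a convex level of $g$, this applies to $K'=\{g\ge c+\varepsilon\}$ and $K=\{g'\ge c\}$, for small $\varepsilon$ and all $g'$ sufficiently $C^1$-close to $g$. Now (ii) and (iii) follow by compactness.
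\end{proof}

In this section $P$ is $f^T$ or $F$. Put $V=\{1,\dots,n\}$ in the first case and $V=\{0,\dots,n\}$ in the second. Put $v_{n+i}=e_i$ and $V'=V\cup\{n+1,\dots,2n\}$. A \emph{potential} is a function
\[
\varphi=\sum_{j\in V'}w_j|x^{v_j}|^2,\qquad w_j\ge0,\quad w_{n+1},\dots,w_{2n}>0 .
\]
Put $p=(x_i\partial_i\varphi)_i=\sum w_j|x^{v_j}|^2v_j$. The map $x\mapsto(\sqrt{p_i}\,x_i/|x_i|)_i$ is smooth and proper on $\CC^n$, and pulls back $\Im\partial|x|^2$ to $\vartheta:=\Im\partial\varphi$. As $\varphi$ is strictly plurisubharmonic, this map is a diffeomorphism. Followed by radial projection, it identifies the contact manifold $\Sph_\varphi=\{\varphi=1\}$ with $\Sph$, smoothly in the $w_j$. We always use this identification.

For a function $H$ on $\Sph_\varphi$, let $X_H$ be the contact vector field with $\vartheta(X_H)=-H$. Let $\mathsf R$ be the Reeb field and $\nabla'$ the gradient along the contact distribution for the K\"ahler form $\frac12d\vartheta$. For a holomorphic function $Q$ and a real function $\chi$ we have
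\begin{equation}\label{eq:X}
X_{\chi(\Im Q)}=-\chi(\Im Q)\,\mathsf R+\tfrac12\chi'(\Im Q)\,\nabla'\Re Q .
\end{equation}

We call $x\neq0$ a \emph{Milnor point} of $(P,\varphi)$ with multiplier $\lambda\in\CC$ if $dP=\lambda\,\partial\varphi$ at $x$. If $m_j$, $j\in V$, are the terms of $P$, then at such a point
\begin{equation}\label{eq:milnor}
\sum_{j\in V}m_jv_j=\lambda p .
\end{equation}
The next two lemmas adapt arguments of \cite{Mi,CNP}.

\begin{lemma}\label{lem:convex}
If $\Im P\cdot\Im\lambda>0$ at all Milnor points on $\Sph_\varphi\cap\{\Re P=c\}$, then $c$ is a convex level of $\Re P$ on $\Sph_\varphi$.
\end{lemma}
\begin{proof}
The Milnor points are the zeros of $\nabla'\Re P$, and there $\mathsf R(\Re P)=-\Im\lambda$. Take $\chi(b)=\sinh(Mb)$ in \eqref{eq:X}. The derivative of $\Re P$ has the sign of
\[
-\tanh(M\Im P)\,\mathsf R(\Re P)+\tfrac M2|\nabla'\Re P|^2 .
\]
The first term is bounded, and positive on a fixed neighborhood of the Milnor points in the level set. Outside of it the second term dominates for large $M$.
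\end{proof}

\begin{lemma}\label{lem:milnor}
If $P=f^T$ or $\kappa=0$, then $\lambda\ne0$ and $P/\lambda>0$ at all Milnor points. If $P=F$ and $\kappa\ne0$, then along a sequence of Milnor points of varying potentials we eventually have $\lambda P\neq0$, and $\arg(P/\lambda)\to0$, in each of the following cases:
\begin{itemize}
\item[(i)] $m=(m_0,\dots,m_n)\to0$;
\item[(ii)] the $w_j$ are bounded and $\varphi(x)\to\infty$.
\end{itemize}
In case {\rm (ii)} we also have $|P|\to\infty$.
\end{lemma}
\begin{proof}
In the weighted homogeneous case $P=\lambda\,\omega_0(p)$, and the origin is the only critical point. In the other case we may assume $s=-1$, so that $|m_0|=\prod_{j\ge1}|m_j|^{q_j}$.

(i) By \eqref{eq:milnor} and Lemma~\ref{lem:inv}(i), $m\ne0$. If $\kappa<0$, then $|m_l|=o(|m|)$ for $l=0$. If $\kappa>0$, this holds for the smallest $m_l$ with $l\ge1$. The $v_j$, $j\ne l$, form a basis. So $|\lambda p|$ is comparable with $|m|$, and $P=\lambda\,\omega_l(p)+o(|m|)$. The claim follows because $p\ge0$ and $\omega_l$ has positive coefficients.

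(ii) By the curve selection lemma it suffices to consider Laurent series $x(t),w(t),\lambda(t)$, with $t\to0^+$. Since the $w_j$ are bounded, the dominant terms of $\varphi$ come from monomials having a pole. Hence
\begin{equation}\label{eq:curve}
t\,dP/dt=-\lambda\varphi\cdot(\gamma+o(1))\quad\text{for some }\gamma>0 .
\end{equation}
If $P$ has a pole, the claim follows. Suppose that $P$ is bounded. Then $\lambda\varphi\to0$, so $\lambda p\to0$. By \eqref{eq:milnor}, $m_j+q_jm_0\to0$ for $j\geq1$, and $P=\kappa m_0+o(1)$. So $m$ converges. If its limit were non-zero, all $m_j$ would have non-zero limits and $x$ would be bounded. Thus $m\to0$ and $P\to0$. By (i), $P\not\equiv0$ and $\arg(P/\lambda)\to0$. But then $(t/P)\,dP/dt$ has a positive limit, contrary to \eqref{eq:curve}.
\end{proof}

\begin{definition}
The \emph{Fukaya--Seidel category} of $P$ is
\[
\Fuk(P):=\cW(\{x\in\Sph\mid\Re P(\rho x)\ge0\}),
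\]
where $\rho\gg0$ if $P=F$ and $\kappa<0$, and $0<\rho\ll1$ otherwise.
\end{definition}

The stop is one half of the Milnor open book, that is, a thickened Milnor fiber. For $P=F$ and $\kappa<0$ we use the open book at infinity, which takes all critical points into account. In the other cases the category belongs to the germ at the origin. By Lemmas~\ref{lem:stops}--\ref{lem:milnor}, it does not depend on $\rho$. It does not depend on $s$ either: for $\kappa=0$ the admissible values form a connected set, and for $\kappa\ne0$ we use a path of rescalings.

Let $\Sigma_{f^T}$ be the set of all subsets of $\{1,\dots,n\}$, and let $\Sigma_F$ be the set of subsets of $\{0,\dots,n\}$ which do not contain $\{1,\dots,n\}$. We identify a subset $\sigma$ with the cone spanned by the $v_j$, $j\in\sigma$. Thus $\Sigma_F$ is the star subdivision of $\Sigma_{f^T}$ at $v_0$.

\begin{definition}
Let $C_P\subset\CC^n$ be the set of points $(\sqrt{p_i}\,\e[\theta_i])_i$ for which there is a cone $\sigma\in\Sigma_P$ containing $p$ such that $\langle v_j,\theta\rangle\in\ZZ$ for all $j\in\sigma$.
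\end{definition}

This is a closed semialgebraic Lagrangian cone, invariant under $G_0^T\rtimes S_f$.

\begin{theorem}\label{thm:stop}
We have $\Fuk(P)\simeq\cW(C_P\cap\Sph)$.
\end{theorem}
\begin{proof}
\emph{Step 1: a degeneration.} If $P=F$ and $\kappa\ne0$, put $h_j=-\operatorname{sgn}\kappa$ for $j\in V$. Otherwise put $h_0=-1$ and $h_1=\dots=h_n=0$. In all cases $h_0<\sum q_jh_j$. Choose generic real numbers $h'_i$ and put $h_{n+i}=h'_i+t$. The heights $h_j$, $j\in V'$, define a regular fan $\Sigma'$ with support $\RR^n_{\ge0}$. Its cones are the sets on which $\langle v_j,a\rangle=h_j$, for some $a$ with $\langle v_j,a\rangle\le h_j$ for all $j\in V'$. For $t\ge t_0\gg0$ it is simplicial and independent of $t$, and its cones contained in $V$ form $\Sigma_P$.

For a large integer $k$ and a number $t=t_k\ge t_0$ to be chosen, put
\[
z_j=e^{-kh_j}x^{v_j},\qquad P_k=\sum_{j\in V}z_j,\qquad\varphi_k=\sum_{j\in V'}|z_j|^2,\qquad\Sph_k=\Sph_{\varphi_k}.
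\]
Suppose that $J\subset V'$ is not a cone, and write $\sum_Jv_j=\sum_\sigma\rho_jv_j$ with $\sigma\in\Sigma'$, $\rho_j\geq0$. The number $\ell=\sum_Jh_j-\sum_\sigma\rho_jh_j$ is positive and affine in $t\geq t_0$, hence bounded away from zero. On $\Sph_k$ we have $\prod_J|z_j|=e^{-k\ell}\prod_\sigma|z_j|^{\rho_j}\le e^{-k\ell}$. Therefore:
\begin{itemize}
\item[$(*)$] if points of $\Sph_k$, $k\to\infty$, converge to $z\in\CC^{V'}$, then the support $J$ of $z$ is a cone of $\Sigma'$. In particular the $v_j$, $j\in J$, are linearly independent.
\end{itemize}

\emph{Step 2: the choice of $t_k$.} Fix $k\gg0$. We claim that for large $t$ there is no Milnor point of $(P_k,\varphi_k)$ on $\Sph_k$ with $|\lambda|\le\frac12$ and $\sum_V|z_j|^2\le\frac12$. Such points would tend to infinity with $t$. At such a point $x$ put $c_j=1-\lambda\overline{z_j(x)}$. Then $x$ is a Milnor point of $P'=\sum_Vc_jz_j$ for the fixed Hermitian form $\sum e^{-2kh_i'}|x_i|^2$. The $c_j$ lie in a compact subset of $\CC^*$, and $P'(x)$ is bounded.

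If $P=F$ and $\kappa\ne0$, a bounded rescaling turns $P'$ into $F$, and we contradict Lemma~\ref{lem:milnor}(ii). Otherwise the $P'$ form a compact family of weighted homogeneous polynomials with isolated critical points, so $|dP'(x)|\to\infty$. But Euler's identity shows that the multiplier is $O(|x|^{-2})$, so $dP'(x)\to0$. This proves the claim. We choose $t_k$ accordingly, and so that all $h_{n+i}\ge1$.

\emph{Step 3: passing to the level $\frac12$.} The polynomial $P_k$ is a positive multiple of $P$, for a suitable value of $s$. Join $\varphi_k$ to $|x|^2/\rho^2$ by a segment of potentials. Here $\rho=e^k$ if $P=F$ and $\kappa<0$, and $\rho$ is small otherwise. For large $k$ we have $\Re(P_k\bar\lambda)>0$ at all Milnor points on the corresponding spheres. This follows from the first assertion of Lemma~\ref{lem:milnor} in the homogeneous case, from (i) if $\kappa>0$, and from (ii), applied to $e^{2k}\varphi$, if $\kappa<0$. By Lemmas~\ref{lem:stops} and~\ref{lem:convex},
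\[
\Fuk(P)\simeq\cW(\Sph_k\cap\{\Re P_k\ge0\}).
\]

Now take Milnor points on $\Sph_k$ with $k\to\infty$. By \eqref{eq:milnor} the multipliers are bounded, and a limit $(z,\lambda)$ satisfies $\sum_Vz_jv_j=\lambda\sum_{V'}|z_j|^2v_j$. By $(*)$ and Step~2, $\lambda\ne0$. By $(*)$ again, $J\subset V$ and $z_j=\lambda|z_j|^2$. Hence $\sum_Vz_j=\lambda$ and $|\lambda|\ge1$. So for large $k$, Lemma~\ref{lem:convex} applies to all levels in $[0,\frac12]$, and we may replace the level $0$ by $\frac12$.

\emph{Step 4: changing the function.} Write $z_j=a_j+\sqrt{-1}\,b_j$ for $j\in V$. Put $A=\sum a_j$, $a_j^+=\max(a_j,0)$ and
\[
g_\tau=(1-\tau)A+\tau|a^+|^2,\qquad0\le\tau\le1 .
\]
We claim that for $\delta>0$ and $k\geq k(\delta)$ all levels in $[\delta,1-\delta]$ of all $g_\tau$ are convex on $\Sph_k$.

Let $X_1$ and $X_2$ be the contact vector fields of the functions $\frac12\Im\sum_Vz_j^2$ and $\Im\sum_Vz_j$. At a given point they depend only on $z$ and on the tangent space $T$ of the embedding $z\colon\CC^n\to\CC^{V'}$. The dependence is continuous as long as $T$ is not orthogonal to $z$. Let $(z,T)$ be a limit of such pairs for $k\to\infty$. For $l\in J$ choose $\zeta\in\RR^n$ with $\langle v_j,\zeta\rangle=\delta_{jl}$ for $j\in J$. The tangent vectors $(\langle v_j,\zeta\rangle z_j)_{j\in V'}$ converge to $z_le_l$. So $T\supset\CC^J$. It therefore suffices to find $\varepsilon>0$ such that $(X_1+\varepsilon X_2)g_\tau>0$ on the compact set of all $(z,T,\tau)$ with $|z|=1$, $T\supset\CC^{\operatorname{supp}z}$ and $\delta\le g_\tau(z)\le1-\delta$.

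On this set $\mathsf R=\sqrt{-1}\,z$, and \eqref{eq:X} gives
\[
2X_1=\bar z_V-(|a|^2-|b|^2)z,\qquad 2X_2={\rm pr}_T(1_V)-\Bigl(\sum_Vz_j\Bigr)z .
\]
Here $z_V$ is the projection of $z$ to $\CC^V$ and $1_V=\sum_Ve_j$. Hence
\[
2X_1g_\tau=(1-|a|^2+|b|^2)\,(g_\tau+\tau|a^+|^2)\ge0,
\]
with equality only if $z=a$. In that case $a$ has entries of both signs, since $a\le0$ would give $g_\tau\le0$ and $a\ge0$ would give $g_\tau\ge1$. Write $T=\CC^J\oplus T'$ orthogonally. Then
\[
2X_2g_\tau=(1-\tau)\bigl(|J|-A^2+|{\rm pr}_{T'}1_V|^2\bigr)+2\tau\Bigl(\sum a_j^+-A|a^+|^2\Bigr),
\]
and both brackets are positive. So a small $\varepsilon$ works, and the claim is proved. Consequently $\Fuk(P)\simeq\cW(\Sph_k\cap\{g_1\ge\frac12\})$ for all large $k$.

\emph{Step 5: the limit.} Let $g^{(k)}$ be $g_1|_{\Sph_k}$, regarded as a function on $\Sph$. For $x\in\Sph$ write $(|x_i|^2)_i=\sum\rho_jv_j$ with $\rho\geq0$ supported on a cone of $\Sigma'$, and put
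\[
g^\infty(x)=\sum_{j\in V}\rho_j\bigl((\cos\arg x^{v_j})^+\bigr)^2\Big/\sum_{j\in V'}\rho_j .
\]
This function is continuous, at most $1$, and equal to $1$ exactly on $C_P\cap\Sph$. Since $p=\sum|z_j|^2v_j$, property $(*)$ shows that $g^{(k)}\to g^\infty$ uniformly.

Put $N(k,\delta)=\{g^{(k)}\ge1-\delta\}$ and $\delta_l=2^{-l}$, $l\ge3$. Choose an increasing sequence of large integers $k_l\ge k(\delta_l)$ such that $|g^{(k)}-g^\infty|\le\delta_l/2$ for $k\ge k_l$. Then
\[
N(k_l,4\delta_l)\supset N(k_{l+1},3\delta_l)\supset N(k_l,2\delta_l)\supset N(k_{l+1},\delta_l).
\]
By Step~4 and Lemma~\ref{lem:stops}(ii), any two consecutive inclusions together induce an equivalence. Hence each of the three does. The decreasing sequence $N(k_l,2\delta_l)$ has intersection $C_P\cap\Sph$, and Lemma~\ref{lem:stops}(i) finishes the proof.
\end{proof}

\section{Matrix factorizations with rational degrees}\label{s:mf}
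Let $\Sigma=\Sigma_P$ and $\iota\colon\QQ^n\to\QQ^V$, $\iota(\theta)=(\langle v_j,\theta\rangle)_j$. For $N\ge1$ put
\[
B_N=\CC[y_j^{1/N}\mid j\in V],\qquad L_N=\tfrac1N\ZZ^V/\iota(\ZZ_0^n),\qquad W=\sum_{i=1}^ny^{\iota(e_i)} .
\]
The ring $B_N$ is $L_N$-graded and $W$ is homogeneous. A \emph{factorization} of $W$ is a sequence of graded modules $M^r$, $r\in\ZZ$, with $M^{r+2}=M^r(\deg W)$ and periodic maps $d\colon M^r\to M^{r+1}$ such that $d^2=W$. Let $U_N\subset\operatorname{Spec}B_N$ be the union of the charts $\{y_j\ne0\text{ for }j\notin\sigma\}$, $\sigma\in\Sigma$. Let $\MF_N$ be the category generated by the finite free factorizations, with morphisms computed by \v Cech complexes on $U_N$. It is the idempotent completion of the derived category of graded coherent factorizations on $U_N$ (cf.\ \cite{BFK}). Shifts of the internal grading are called \emph{twists}.

Let $R$ be the monoid algebra of $\QQ^n_{\ge0}$, with monomials $Y^\theta$, graded by $\LL=\QQ^n/\ZZ_0^n$. Let $\cO$ be the category generated by the finite free factorizations of $Y_1+\dots+Y_n$ over $R$. Denote by $R\langle\theta\rangle$ the free module with a generator of degree $\theta$. For $n=1$ and rational $a\le b\le a+1$ let $K_{a,b}$ be the factorization
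\[
R\langle a+1\rangle\xrightarrow{Y^{1+a-b}}R\langle b\rangle\xrightarrow{Y^{b-a}}R\langle a\rangle ,
\]
with $R\langle a\rangle$ in cohomological degree zero. In general put $K_{a,b}=\bigotimes_iK_{a_i,b_i}$. Multiplication gives compatible maps $K_{a',b'}\to K_{a,b}$ for $a\le a'$, $b\le b'$. We write $\theta+\frac1N$ for $\theta+\frac1Nv_0$.

Let $\lfloor\cdot\rfloor_N$ denote componentwise rounding down to $\frac1N\ZZ$. Bondal's rounding \cite{Bo}, which sends $R\langle\theta\rangle$ to $B_N\langle\lfloor\iota\theta\rfloor_N\rangle$ and monomial maps to monomial maps, defines a functor $\ell_N\colon\cO\to\MF_N$. Its right adjoint
\[
\Upsilon_N\colon\Ind\MF_N\to\Ind\cO
\]
preserves colimits. If $M$ is finite free with \v Cech complex $\check M$, then $\Upsilon_NM=\Hom(-,M^\sharp)$, where $M^\sharp$ is the factorization over $R$ with
\begin{equation}\label{eq:sharp}
M^\sharp_\theta=\check M_{\lfloor\iota\theta\rfloor_N}.
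\end{equation}

\begin{lemma}\label{lem:gen}
Let $N\geq2$ and $K=K_{0,1/N}$. The twists of $K$ generate $\cO$, and the twists of $\ell_NK$ generate $\MF_N$, as thick subcategories.
\end{lemma}
\begin{proof}
We treat both cases together, writing $Y_i=y^{\iota(e_i)}$ in $B_N$. Let $M$ be a finite free factorization. In the case of $\cO$ it is defined over a polynomial subring of $R$. Since the $v_j$ span $\QQ^n$, there are derivations $\partial_i$ of degree zero with $\partial_iY_l=\delta_{il}Y_l$. Applying $\partial_i$ to $d^2=\sum Y_l$ shows that $Y_i$ is null-homotopic on every finite free factorization. So $M$ is a summand of $M\otimes{\rm Kos}(Y_1,\dots,Y_n)$. This is an iterated extension of twists of $M\otimes{\rm Kos}(Y_1^{1/N},\dots,Y_n^{1/N})$.

After a change of basis, $K^\vee\otimes K$ is, up to twist and shift, the Koszul complex of the $2n$ elements $Y_i^{1/N},Y_i^{1-1/N}$. As $N\ge2$, it has the Koszul complex of the $Y_i^{1/N}$ as a summand. So $M$ is generated by twists of $(M\otimes K^\vee)\otimes K$. Finally, $M\otimes K^\vee$ is a finite factorization of zero over a polynomial ring. Hence it is generated by twists of that ring.
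\end{proof}

Let $\cQ$ be the derived category of $\QQ^n$-graded $R$-modules, and let $\mathcal D_N$ be the derived category of $\frac1N\ZZ^V$-graded quasi-coherent sheaves on $U_N$. The same formulas define adjoint functors $\ell_N^\circ\colon\cQ\rightleftarrows\mathcal D_N:\!\Upsilon_N^\circ$. For $\sigma\in\Sigma$ and $d\in\frac1N\ZZ^V$ put
\[
\Pi(\sigma,d)=\{\theta\in\RR^n\mid\langle v_j,\theta\rangle\ge d_j\text{ for }j\in\sigma\}.
\]
Let $\CC[\Pi]$ be the $R$-module spanned by the $Y^\theta$, $\theta\in\Pi\cap\QQ^n$. Let $\cQ_N\subset\cQ$ be the localizing subcategory generated by the $\CC[\Pi(\sigma,d)]$. The next lemma is a variant of the full faithfulness theorem of \cite{FLTZ}.

\begin{lemma}\label{lem:ccc}
The functor $\Upsilon_N^\circ$ is fully faithful with image $\cQ_N$.
\end{lemma}
\begin{proof}
The modules $B(\sigma,d)=B_N\langle d\rangle[y_j^{-1}\mid j\notin\sigma]$ generate $\mathcal D_N$, and $\Upsilon^\circ_NB(\sigma,d)=\CC[\Pi]$ with $\Pi=\Pi(\sigma,d)$. Both functors preserve colimits. So it suffices to show that the counit is invertible on $B(\sigma,d)$.

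The module $\CC[\Pi]$ is the colimit of the $R\langle\theta\rangle$, $\theta\in\Pi\cap\QQ^n$, since in each degree the indices which contribute form an empty set or have a largest element. Therefore the sections of $\ell^\circ_N\CC[\Pi]$ of degree $d'$ over the chart of $\tau\in\Sigma$ are the chains of the partially ordered set
\[
\Pi'=\{\theta\in\Pi\cap\QQ^n\mid\langle v_j,\theta\rangle<d_j'+\tfrac1N\text{ for }j\in\tau\}.
\]
There is a linear form which vanishes on $\sigma\cap\tau$, is positive on the other generators of $\sigma$, and is negative on the other generators of $\tau$. So $\Pi'\ne\emptyset$ if and only if $d_j\le d'_j$ for all $j\in\sigma\cap\tau$. This is the condition for $B(\sigma\cap\tau,d)_{d'}=\CC$.

It remains to show that a non-empty $\Pi'$ is acyclic. Let $\Omega\subset\RR^n$ be the open convex set given by the same inequalities, made strict. For $\theta\in\Pi'$ the set $\Omega_\theta=\Omega\cap(\theta+\RR^n_{>0})$ is non-empty and convex. For $z\in\Omega$ the set of $\theta\in\Pi'$ with $z\in\Omega_\theta$ is non-empty and closed under componentwise maxima. Hence $\CC_\Omega$ is the colimit of the sheaves $\CC_{\Omega_\theta}$. Taking cohomology with compact support gives the claim.
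\end{proof}

For $N\ge2$ define $H_N\colon\Ind\cO\to\cQ$ by $H_N(M)_\theta=\Hom(K_{\theta,\theta+1/N},M)$.

\begin{proposition}\label{prop:B}
The functor $\Upsilon_1$ is fully faithful. An object $M\in\Ind\cO$ with $H_2(M)\in\cQ_2$ and $H_3(M)\in\cQ_3$ lies in its image.
\end{proposition}
\begin{proof}
Let $N\ge2$. On a finite free factorization, $H_N$ is the tensor product with $K_{0,1/N}^\vee$, regarded as an unbounded complex of free modules with the grading pulled back to $\QQ^n$. The same rule defines $H_N\colon\Ind\MF_N\to\mathcal D_N$. Both functors are conservative by Lemma~\ref{lem:gen}. The complexes just mentioned come from polynomial subrings of $R$, so $\ell_N^\circ$ can be applied to them termwise. Rounding commutes with translation by $\frac1N\ZZ^n$. We obtain isomorphisms
\[
H_N\ell_N\simeq\ell_N^\circ H_N,\qquad H_N\Upsilon_N\simeq\Upsilon_N^\circ H_N
\]
which correspond to each other under adjunction. So $H_N$ carries units and counits to units and counits. By Lemma~\ref{lem:ccc}, $\Upsilon_N$ is fully faithful with image $H_N^{-1}(\cQ_N)$.

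For $N\mid6$, extension of scalars embeds $\Ind\MF_N$ fully faithfully into $\Ind\MF_6$. By \eqref{eq:sharp}, $\Upsilon_6$ restricts to $\Upsilon_N$. In particular $\Upsilon_1$ is fully faithful. The projector onto $\Ind\MF_N$ is given by $(r_NM')_d=M'_{\lfloor d\rfloor_N}$. An object $M$ as in the statement equals $\Upsilon_6M'$ with $M'\simeq r_2M'\simeq r_3M'$. Since $r_2r_3r_2=r_1$, we get $M'\simeq r_1M'$.
\end{proof}

\section{Conic sheaves}\label{s:sh}
We use the microlocal theory of \cite{KS} for unbounded complexes, as in \cite{GPS2}. A closed bound on the microsupport $\MS$ is stable under limits and colimits. Up to Lemma~\ref{lem:Xi} we allow any $n\ge1$.

Let $\cT$ be the category of sheaves $\cF$ on $\RR^n\times\RR$, with coordinates $(u,t)$, which satisfy two conditions. They are locally constant on the orbits of $(u,t)\mapsto(ru,r^2t)$, $r>0$, and the map $\cF\star\CC_{[0,\infty)}\to\cF$ is invertible, where $\star$ is convolution in $t$. The second condition defines Tamarkin's category \cite{Ta}. It implies $\MS(\cF)\subset\{\tau\ge0\}$, where $(\xi,\tau)$ are the dual coordinates.

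Fix an irrational number $\alpha$, and identify $T^*\RR^n$ with $\CC^n$ by $x=\e[\alpha](\xi-\sqrt{-1}\,u)$. Put
\[
\ms(\cF)=\{(u,\xi)\mid(u,t;\xi,1)\in\MS(\cF)\text{ for some }t\}\subset\CC^n .
\]
By homogeneity $t=-\frac12\langle u,\xi\rangle$ here. For a closed cone $C$ let $\cT_C$ be the subcategory defined by $\ms(\cF)\subset C$. At every non-zero point of $C_P$ some $x^{v_j}$ is positive. Since $\alpha$ is irrational, $C_P\cap\{u=0\}=\{0\}$.

\begin{proposition}\label{prop:GPS}
Let $C$ be a closed semialgebraic Lagrangian cone with $C\cap\{u=0\}=\{0\}$. Then $\cT_C\simeq\Ind\cW(C\cap\Sph)$.
\end{proposition}
\begin{proof}
Let $\hat C$ consist of the points $(u,-\frac12\langle u,\xi\rangle;\tau\xi,\tau)$ with $(u,\xi)\in C$ and $\tau>0$. By \cite[Theorem~1.4]{GPS2}, for a polarized Weinstein manifold with a subanalytic isotropic relative core, the compact microlocal sheaves on that core form the opposite of the partially wrapped Fukaya category. Our identification reverses the sign of the radial Liouville form. So the microlocal sheaves on $\hat C$ form the category $\Ind\cW(C\cap\Sph)$.

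As in \cite{Na1}, the contracting action identifies both the microlocal sheaves on $\hat C$ and the category $\Sh_{\hat C}$ of sheaves with microsupport in $\hat C\cup0$ with their germs at the origin. Over the origin $\hat C$ is a single ray. In this situation the refined cut-off lemma identifies the germs of microlocal sheaves with the germs of sheaves modulo constant sheaves (see \cite[\S6]{Na2}, \cite[\S3]{CL}). It remains to identify $\cT_C$ with $\Sh_{\hat C}$ modulo constant sheaves.

On $C$ we have $|\xi|\le a|u|$ for some $a$. An object $\cF\in\cT_C$ is therefore constant in $t$ on $\{t<-a|u|^2\}$. It vanishes there, because $\cF\simeq\cF\star\CC_{[0,\infty)}$. The part of $\MS(\cF)\setminus0$ in $\{\tau=0\}$ is open and closed in $\MS(\cF)\setminus0$. By involutivity \cite[6.5.2, 6.5.4]{KS} it is invariant under translation in $t$, hence empty. So $\cT_C\subset\Sh_{\hat C}$. Conversely, for $\cF\in\Sh_{\hat C}$ the sheaf $\cF\star\CC_{[0,\infty)}$ lies in $\cT_C$. The cone of its map to $\cF$ has microsupport in $\{\tau\le0\}$, and is thus constant. As $\cT$ is left orthogonal to constant sheaves, the proposition follows.
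\end{proof}

We use the following result \cite[Theorems~3.5 and~3.6]{Ta}. Convolution with $\CC_{\{t+\langle u,u'\rangle\ge0\}}$ in some of the variables is an equivalence of Tamarkin's categories, and it transforms $\ms$ by a quarter turn in these variables. These Fourier transforms and the substitutions $t\mapsto t+\sum a_iu_i^2$ are homogeneous, and they realize generators of ${\rm SL}_2(\RR)^n$. Thus for $\beta\in\QQ^n$ we obtain an autoequivalence $Q_\beta$ of $\cT$, a product of transformations in one variable, with
\[
\ms(Q_\beta\cF)=\e[\beta]\cdot\ms(\cF).
\]

Let $I=(0,\frac12)$ and $\psi(u,c)=\frac12\sum u_i|u_i|\cot(2\pi c_i)$ for $c\in I^n$. Define
\begin{align*}
\Phi&\colon\Sh(I^n)\to\cT,&\Phi(\cG)&={\rm pr}_{!}\bigl(\cG\otimes\CC_{\{t+\psi\ge0\}}\bigr),\\
\Psi&\colon T^*I^n\to\CC^n,&\Psi(c,\eta)&=\bigl(\sqrt{|\eta_i|/\pi}\;\e[\alpha-\operatorname{sgn}(\eta_i)c_i]\bigr)_i ,
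\end{align*}
where ${\rm pr}$ forgets $c$. The map $\Psi$ gives the action-angle coordinates of the billiard in a cube (cf.\ \cite{RS}). It is the relation $\eta=-\partial_c\psi$, $\xi=\partial_u\psi$.

\begin{lemma}\label{lem:cube}
The functor $\Phi$ is an equivalence, and $\Psi(\MS\cG)\subset\ms(\Phi\cG)$. The two sets agree over $\{u_1\cdots u_n\ne0\}$. They agree everywhere if $\cG$ has compact support.
\end{lemma}
\begin{proof}
Use the coordinates $\cot(2\pi c_i)$ on $I^n$. The functor $\cG\mapsto\cG\boxtimes\CC_{[0,\infty)}$ is an equivalence onto the objects of Tamarkin's category which are conic in $t$. The Fourier transform maps these onto the objects which are conic in all variables. We obtain $\Phi$ by composing further with the inverse image under the homeomorphism $\nu\colon u_i\mapsto\frac12u_i|u_i|$. So $\Phi$ is an equivalence.

The inclusion is the estimate for the direct image under the proper $C^1$ map $\nu$ \cite[5.4.4]{KS}. It is an equality where $\nu$ is a diffeomorphism. If $\cG$ has compact support, the same estimate for ${\rm pr}$ gives the opposite inclusion.
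\end{proof}

From now on we identify $\Sh(I^n)$ with $\cT$. A \emph{box} is a set
\[
U(a,b)=\prod_i(b_i-\alpha,\alpha-a_i),\qquad a,b\in\QQ^n,\quad0<b_i-\alpha<\alpha-a_i<\tfrac12 .
\]
The boxes form a basis of the topology of $I^n$. Put $K_U=K_{a,b}$ for $U=U(a,b)$. For any factorization $M$ over $R$, let $\Theta(M)$ be the complex of sheaves associated to $U\mapsto\Hom(K_U,M)$. This is a dg functor.

Call $M$ \emph{polyhedral} if its terms, with the grading pulled back to $\QQ^n$, are direct sums of modules $\CC[\Pi]$ of the following kind. Each $\Pi$ is defined by inequalities $\langle v,\theta\rangle\ge d_v$, with linearly independent $v$ from a fixed finite subset of $\ZZ^n_{\ge0}$ and rational $d_v$ of bounded denominator. Finite free factorizations, the factorizations \eqref{eq:sharp}, and their twists are polyhedral.

\begin{lemma}\label{lem:Theta}
We have $\Theta(K_U)\simeq\CC_U$. Let $M$ be polyhedral.
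\begin{itemize}
\item[(i)] $\Hom(K,M)\to\Hom(\Theta K,\Theta M)$ is a quasi-isomorphism for all $K\in\cO$.
\item[(ii)] Each point of $\Psi(\MS\Theta M)$ has the form $(\sqrt{p_i}\,\e[\theta_i])_i$, where $p$ is a non-negative combination of defining vectors $v$ of one of the $\Pi$ which satisfy $\langle v,\theta\rangle=d_v$.
\end{itemize}
\end{lemma}
\begin{proof}
The first statement reduces to $n=1$ by the K\"unneth formula. For free $M$, the complex $\Hom(K_{a',b'},M)$ is quasi-isomorphic to $(M_{b'}/Y^{b'-a'}M_{a'})[-1]$. This is spanned by the generators of $M$ with degrees in $(a',b']$. Let $M=K_{a,b}=K_U$, and let $U(a',b')$ shrink to a point $c$. No generator remains if $c\le b-\alpha$. Only the generator of degree $b$ remains if $c\in U$. Both remain, and cancel, if $c\ge\alpha-a$. So the identity of $K_U$ defines an isomorphism $\CC_U\to\Theta(K_U)$.

For $A\subset\{1,\dots,n\}$ let $r_A(c)_i$ be $\alpha+c_i$ if $i\in A$ and $\alpha-c_i$ otherwise. Then
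\[
\Hom^r(K_U,M)=\bigoplus_AM^{r-|A|}_{\inf r_A(U)} .
\]
If $D$ is a product of open intervals with lowest corner $\theta$, then $D\setminus\operatorname{int}\Pi$ is empty for $\theta\in\Pi$ and contractible otherwise. Hence
\begin{equation}\label{eq:box}
R\Gamma(D,\CC_{\operatorname{int}\Pi})=\CC[\Pi]_\theta .
\end{equation}
So the terms of $\Theta M$ are direct sums of sheaves $r_A^{-1}\CC_{\operatorname{int}\Pi}$, and only finitely many different such sheaves occur on $I^n$. The terms are acyclic on boxes, and boxes have finite cohomological dimension. Thus $\Hom(K_U,M)\simeq R\Gamma(U,\Theta M)$, which is (i) for $K=K_U$.

In one variable there are triangles $K_{b,c}\to K_{a,c}\to K_{a,b}$, and $K_{b,a+1}\simeq K_{a,b}[-1]$. So the $K_U$ generate all $K_{a,b}$ with $a,b\in(\alpha-\frac12,\alpha+\frac12)$, and hence all $K_{a,b}$. Taking tensor products and using Lemma~\ref{lem:gen}, we see that the $K_U$ generate $\cO$ for every $n$. This proves (i).

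The microsupport of $\CC_{\operatorname{int}\Pi}$ consists of points $(\theta,-p)$ with $\theta,p$ as in (ii). So (ii) holds for each term of $\Theta M$. It holds for $\Theta M$, which is a colimit of limits of its bounded stupid truncations.
\end{proof}

Define $\Xi\colon\cT\to\Ind\cO$ by $\Xi(\cG)=\Hom(\Theta(-),\cG)$. For $\beta\in\LL$ let $T_\beta$ be the twist which raises degrees by $\beta$. Together with the permutations of the $Y_i$, these twists give a strict action of $\LL\rtimes\mathfrak S_n$ on $\cO$.

\begin{lemma}\label{lem:Xi}
The functor $\Xi$ is fully faithful and $\mathfrak S_n$-equivariant. After composing $Q_\beta$ with a shift, we have $\Xi Q_\beta\simeq T_\beta\Xi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Theta}, $\Theta$ is fully faithful on $\cO$. The left adjoint of $\Xi$ sends $\Xi\cG$ to the filtered colimit of the $\Theta K$ over all maps $\Theta K\to\cG$. Since $\CC_U=\Theta K_U$, the stalk of this colimit at $c$ is
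\[
\varinjlim_{U\ni c}\varinjlim_K\Hom(K_U,K)=\varinjlim_{U\ni c}\Hom(\CC_U,\cG)=\cG_c .
\]
So the counit is invertible. The functors $\Phi$ and $\Theta$ are $\mathfrak S_n$-equivariant by construction, with the Koszul sign rule on the tensor products $K_U$.

For the last statement it suffices to show $Q_\beta\Theta\simeq\Theta T_\beta$ on $\cO$. All these functors are compatible with external products, and such products generate $\cO$. So we may assume $n=1$. Let $0<b-a<1$. By Lemmas~\ref{lem:cube} and~\ref{lem:Theta}, $\Theta K_{a,b}$ lies in $\cT_C$, where $C$ consists of the rays through $\e[a]$ and $\e[b]$. By Proposition~\ref{prop:GPS}, $\cT_C$ is the derived category of vector spaces. So up to shift $\Theta K_{a,b}$ is its only object with endomorphism complex $\CC$. Hence $Q_\beta$ preserves $\Theta\cO$, and $T_\beta^{-1}Q_\beta$ fixes each $K_{a,b}$ up to shift.

The $K_{0,b}$, $0<b<1$, generate $\cO$. The complex $\Hom(K_{0,b'},K_{0,b})$ is $\CC$, spanned by the natural map, if $b\le b'$, and is zero otherwise. So all the shifts agree, and we may assume that they vanish. Finally, an automorphism of the linear category of a totally ordered set which fixes the objects is isomorphic to the identity.
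\end{proof}

\begin{theorem}\label{thm:image}
The subcategories $\Xi(\cT_{C_P})$ and $\Upsilon_1(\Ind\MF_1)$ of $\Ind\cO$ coincide.
\end{theorem}
\begin{proof}
Write $C=C_P$. By Lemma~\ref{lem:cube}, the objects of $\cT_C$ are locally constant on the strata of a fixed finite hyperplane arrangement in $I^n$. So their sections over a box commute with colimits, and $\Xi(\cT_C)$ is closed under colimits.

Let $M\in\MF_1$ be finite free and $\cG=\Theta(M^\sharp)$. By Lemma~\ref{lem:Theta}(i), $\Xi\cG=\Upsilon_1M$. By Lemma~\ref{lem:Xi}, $Q_\beta\cG\simeq\Theta(T_\beta M^\sharp)$. Lemmas~\ref{lem:cube} and~\ref{lem:Theta}(ii) give
\[
\bigl(\e[\beta]\cdot\ms(\cG)\bigr)\cap\{u_1\cdots u_n\ne0\}\subset\e[\beta]\cdot C\qquad\text{for all }\beta\in\QQ^n .
\]
So $\ms(\cG)\setminus C$ lies in $\{x_1\cdots x_n=0\}$. If this set were non-empty, then near one of its points it would lie in a single hyperplane $\{u_i=\xi_i=0\}$, contrary to involutivity. Thus $\cG\in\cT_C$, and $\Upsilon_1(\Ind\MF_1)\subset\Xi(\cT_C)$.

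Conversely, let $\cG\in\cT_C$, $N\ge2$ and $H=H_N(\Xi\cG)$. By Proposition~\ref{prop:B} it suffices to show $H\in\cQ_N$. Let $\cM$ be the sheaf on $\RR^n$ associated to $D\mapsto H_{\inf D}$, where $D$ runs through the products of open intervals, possibly unbounded above, with rational lowest corner. We claim that $R\Gamma(D,\cM)=H_{\inf D}$ for small $D$ and that
\[
\MS(\cM)\subset\Lambda_N:=\bigcup_{\sigma\in\Sigma}\{\theta\mid N\langle v_j,\theta\rangle\in\ZZ\text{ for }j\in\sigma\}\times(-\sigma).
\]

The claim is local. Replacing $\cG$ by $Q_\beta\cG$ rotates $C$ by $\e[\beta]$ and translates $\cM$ and $\Lambda_N$ by $\beta$. So it suffices to work on $D_0=(\alpha-\frac1N,\alpha-\frac1{2N})^n$, and we suppress $\beta$. For $\theta\in D_0$ put $U_\theta=\prod(\theta_i+\frac1N-\alpha,\alpha-\theta_i)$, and let $Z\subset D_0\times I^n$ be the open set $\{(\theta,c)\mid c\in U_\theta\}$. Let $\cM'$ be the direct image on $D_0$ of the inverse image of $\cG$ on $Z$. For $D\subset D_0$ the projection of $Z|_D$ to $I^n$ has convex fibers and image $U_{\inf D}$. Hence
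\[
R\Gamma(D,\cM')=R\Gamma(U_{\inf D},\cG)=H_{\inf D},
\]
and $\cM'=\cM|_{D_0}$.

The inward conormals of the faces of $Z$ are $dc_i-d\theta_i$, where $\alpha+c_i=\theta_i+\frac1N$, and $-dc_i-d\theta_i$, where $\alpha-c_i=\theta_i$. These two faces are disjoint. The boundary of $Z$ is non-characteristic for the inverse image of $\cG$, and $\overline Z$ is proper over $D_0$. By \cite[5.4.8, 5.4.4]{KS}, each point of $\MS(\cM')$ therefore has the form $(\theta,-p)$ with $p_i=|\eta_i|$ and $(c,\eta)\in\MS(\cG)$, where
\[
\alpha-\operatorname{sgn}(\eta_i)c_i\in\{\theta_i,\theta_i+\tfrac1N\}\quad\text{whenever }\eta_i\ne0 .
\]
By Lemma~\ref{lem:cube}, $\Psi(c,\eta)\in C$. The generators of the smallest cone containing $p$ involve only coordinates with $p_i\neq0$. It follows that $(\theta,-p)\in\Lambda_N$, as claimed.

Kuwagaki's theorem \cite{Ku} identifies the sheaves on $\RR^n/\ZZ^n$ with microsupport in $\Lambda_N/\ZZ^n$ with the quasi-coherent complexes on the smooth toric stack with fan $\Sigma$ and ray generators $Nv_j$. Up to shift, the direct images of line bundles on the affine charts correspond to the proper direct images of the $\CC_{\operatorname{int}\Pi(\sigma,d)}$, $d\in\frac1N\ZZ^V$. So these sheaves generate. Now $\cM$ is a summand of the sum of its $\ZZ^n$-translates, and this sum comes from the torus. Hence $\cM$ lies in the localizing subcategory generated by the $\CC_{\operatorname{int}\Pi(\sigma,d)}$.

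For sheaves with microsupport in $\Lambda_N\subset\RR^n\times\RR^n_{\le0}$, restriction from $\theta+\RR^n_{>0}$ to $\theta+(0,\varepsilon)^n$ is an isomorphism on cohomology \cite[5.2.3, 3.5.3]{KS}. So on these sheaves the functor to $\cQ$ given by $\theta\mapsto R\Gamma(\theta+\RR^n_{>0},-)$ preserves colimits, and it sends $\cM$ to $H$. By \eqref{eq:box} it sends $\CC_{\operatorname{int}\Pi}$ to $\CC[\Pi]$. Therefore $H\in\cQ_N$.
\end{proof}

\section{Mirror symmetry}\label{s:mirror}
By Theorem~\ref{thm:stop} and Proposition~\ref{prop:GPS}, $\Fuk(P)$ is the category of compact objects of $\cT_{C_P}$. The map $\e[\beta]\mapsto\beta$, with $\sum\beta_i=0$, embeds $G_0^T\rtimes S_f$ into $\LL\rtimes\mathfrak S_n$. By Lemma~\ref{lem:Xi} the latter group acts on $\cT$. A permutation acts by direct image on $\RR^n\times\RR$, and $\beta$ acts by the quantization $Q_\beta$ of the rotation $\e[\beta]$. This action on $\cT$ does not depend on $f$.

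\begin{definition}
A subgroup $\Gamma\subset G_0^T\rtimes S_f$ acts on $\Fuk(P)$ by restriction of this action. We denote by $\Fuk(P)\orb\Gamma$ the idempotent complete triangulated hull of the dg orbit category.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be an invertible polynomial in $n\ge3$ variables. Let $\Gamma$ be a group of monomial matrices preserving the cusp polynomial $F$, with dual $(\widetilde G\rtimes S,\epsilon_\Gamma)$. Then
\begin{align*}
\Fuk(F)\orb\Gamma&\simeq\Coh\bigl([\cX_{(f,G)}/S],\epsilon_\Gamma\bigr),\\
\Fuk(f^T)\orb\Gamma&\simeq\HMF^{\widetilde G\rtimes S}(f,\epsilon_\Gamma).
\end{align*}
In particular, with the above definitions, the equivalences of Conjecture~\ref{conj} hold for all $n\geq3$ and all $G_0\subset G\subset G_f^{\rm fin}$.
\end{theorem}
\begin{proof}
For $\e[\beta]\in G_0^T$ the vector $\iota\beta$ is integral, so $\lfloor\iota(\theta+\beta)\rfloor_1=\lfloor\iota\theta\rfloor_1+\iota\beta$. Rounding also commutes with $S_f$. Hence $\ell_1$ and $\Upsilon_1$ are equivariant if $\Gamma$ acts on $\MF_1$ by the twists $\iota\beta$ and by permutations of the $y_j$. Proposition~\ref{prop:B}, Lemma~\ref{lem:Xi} and Theorem~\ref{thm:image} now give a $\Gamma$-equivariant equivalence
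\[
\Fuk(P)\simeq\MF_1 .
\]

For $P=f^T$ we have $U_1=\CC^n$, $L_1=L_f$ and $W=f$. So $\MF_1=\HMF^{G_f}(f)$. For $P=F$ we have
\[
U_1=\CC\times(\CC^n\setminus\{0\}),\qquad L_1=\ZZ\oplus L_f,\qquad W=y_0f .
\]
By derived Kn\"orrer periodicity \cite{Hi}, the inverse image to $\CC\times(f^{-1}(0)\setminus\{0\})$ followed by the direct image to $U_1$ is an equivalence $\Coh\,\cX_{(f,G_f^{\rm fin})}\simeq\MF_1$. It commutes with twists by $L_f$ and with $S_f$.

In both cases $\Fuk(P)$ is thus a category of $L_f$-graded objects, on which $h\varpi\in\Gamma$ acts by $\varpi$ followed by the twist $\hat h$. Induction embeds the orbit category fully faithfully into the category of $\Gamma$-equivariant objects. By averaging, each equivariant object is a summand of an induced one. So it remains to describe the equivariant objects.

An equivariant structure on $M$ is an action of $\Gamma$, semilinear through $S$, such that $h\varpi$ maps $M_l$ to $M_{\varpi l+\hat h}$. The subgroup $G^T$ acts freely on the degrees. Dividing by it, we see that $M$ amounts to an $L_f/G^T$-graded object $\overline M$ with a semilinear action of $S$ such that $\varpi\overline M_l=\overline M_{\varpi l+\hat h_\varpi}$. The grading is an action of $\widetilde G$. The last condition says that on $\overline M$
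\[
\varpi\circ t\circ\varpi^{-1}=\hat h_\varpi(\varpi t\varpi^{-1})^{-1}\cdot(\varpi t\varpi^{-1})\qquad(t\in\widetilde G).
\]
This is a projective action of $\widetilde G\rtimes S$ with multiplier $\epsilon_\Gamma$.
\end{proof}

\begin{remark}
The conjecture in \cite{ET} also asks that the two equivalences be related by semi-orthogonal decompositions. Under Theorem~\ref{thm:main} these are supplied by Orlov's comparison \cite{Or} of $\HMF^{\widetilde G}(f)$ and $\Coh\,\cX_{(f,G)}$, in the form given in \cite{BFK}.
\end{remark}

We turn to Hodge numbers. Let $P$ be a germ with an isolated critical point, invariant under a finite diagonal group $H$. For $h\in H$ let $P^h$ be the restriction of $P$ to the fixed subspace of $h$, and let $n_h$ be the dimension of this subspace. Let $\Sp^H(P^h;w)=\sum w^a$ be the sum over the exponents $a\in(0,n_h)$ of the $H$-invariant vanishing cohomology of $P^h$. For $n_h=0$ it is $1$, with $a=0$. As in \cite{ET}, such an exponent contributes one dimension to $\mathcal H^{p,q}_{P,H}$, where $p=n_h-a+\age(h)$ and $q=a+\age(h)$. Let $h^{p,q}_{\rm st}$ denote the Chen--Ruan Hodge numbers.

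\begin{theorem}\label{thm:hodge}
Let $n\ge3$, $\kappa\ge0$ and $G_0\subset G\subset G_f^{\rm fin}$. For the germ of $F$ at the origin and all $p,q\in\QQ$ we have
\[
h^{p,q}_{\rm st}(\cX_{(f,G)})=\dim_\CC\mathcal H^{\,n-1-p,\;q+1}_{F,G^T}.
\]
\end{theorem}
\begin{proof}
Write $\cX=\cX_{(f,G)}$ and
\begin{align*}
E(P,H)(u,w)&=\sum_{h\in H}(-1)^{n_h}u^{\age(h)-\frac{n-n_h}2}\,w^{-\frac{n_h}2}\Sp^H(P^h;w),\\
E(\cX)(u,w)&=\sum_{p,q}(-1)^{p-q}h^{p,q}_{\rm st}(\cX)\,u^{\frac{p+q-n+2}2}w^{\frac{q-p}2}.
\end{align*}
The ages in $G^T$ are integers, so no cancellation occurs in $E(F,G^T)$. We thus have to show $E(\cX)(u,w)=(-1)^nE(F,G^T)(w,u)$. By the main theorem of \cite{EGT}, $E(f,G)(u,w)=(-1)^nE(f^T,G^T)(w,u)$. We compute the difference on each side. For $h\in\widetilde G$ of finite order define $\mu(h)\in[0,1)$ by $f\circ h=\e[-\mu(h)]f$, and put
\[
\Delta(u)=\sum_{h\in\widetilde G,\ n_h>0}u^{\age(h)+\mu(h)}\frac{1-u^{n_h}}{1-u}-\sum_{h\in G}u^{\age(h)} .
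\]

The sectors of $\cX$ are indexed by the $h\in\widetilde G$ with $n_h>0$. If $h\notin G$, then $f^h=0$. The sector then has the cohomology of $\PP^{n_h-1}$ and the age $\age(h)+\mu(h)-1$. If $h\in G$, the sector is the hypersurface $f^h=0$, with age $\age(h)$. By \cite{St}, its primitive cohomology gives the summand of $h$ in $E(f,G)$, an exponent $a$ corresponding to the type $(n_h-1-a,a-1)$. The remaining classes contribute $u^{\age(h)-n/2}(u+\dots+u^{n_h-1})$. An element of $G$ with $n_h=0$ contributes only to $E(f,G)$. Altogether
\begin{equation}\label{eq:D1}
E(\cX)-E(f,G)=u^{-n/2}\Delta(u).
\end{equation}

An element $h\ne1$ of $G^T$ has $n_h<n$, so $F^h=(f^T)^h$. Hence
\begin{equation}\label{eq:D2}
(-1)^n\bigl(E(F,G^T)-E(f^T,G^T)\bigr)(w,u)=u^{-n/2}\bigl(\Sp^{G^T}(F;u)-\Sp^{G^T}(f^T;u)\bigr).
\end{equation}
Add to $F$ and $f^T$ a generic combination of the $x_i^N$, with $N$ a large multiple of $|G^T|$. By finite determinacy this does not change the invariant spectra, and both germs become convenient and Newton non-degenerate. Let $M$ be the lattice of exponents of $G^T$-invariant Laurent monomials. For such a germ with Newton function $\nu$ we have
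\[
\Sp^{G^T}(u)=\sum_{A\subset\{1,\dots,n\}}(-1)^{n-|A|}(1-u)^{|A|}\sum_{m\in M\cap\ZZ_{\ge0}^A}u^{\nu(m)} .
\]
Indeed, the exponents are given by the Newton filtration \cite{Sa}, and the Koszul complexes of the invariant functions $x_i\partial_iP$ which compute it \cite{Ko} are $G^T$-equivariant.

Let $\sigma$ be the cone spanned by $v_1,\dots,v_n$. For $m\in\sigma$ write
\[
m=\sum_{j=1}^n\mu_jv_j=\mu_0v_0+\sum_{j=1}^n\mu_j'v_j,\qquad\mu_0\ge0,\quad\min_j\mu'_j=0 .
\]
By Lemma~\ref{lem:inv}(ii), the Newton function on $\sigma$ is $\mu_0+\sum\mu'_j$ for $F$, and it is $\mu_1+\dots+\mu_n$ for $f^T$. Outside the interior of $\sigma$ the two functions agree, because $v_0$ lies on no other facet. So only the term $A=\{1,\dots,n\}$ and the points of $\sigma$ contribute to \eqref{eq:D2}.

By the definition of the dual group, $m\in M$ if and only if $\e[(\mu_1,\dots,\mu_n)]\in G$. Thus for $f^T$ the series $(1-u)^n\sum_{m\in M\cap\sigma}u^{\nu(m)}$ is the second sum in $\Delta$. Equivalently, $m\in M$ if and only if $h=\e[\mu']$ lies in $\widetilde G$ and $\mu_0\equiv\mu(h)$ modulo $\ZZ$. For fixed $h$, summation over $\mu'$ gives $u^{\age(h)}(1-u^{n_h})/(1-u)^n$, and summation over $\mu_0$ gives $u^{\mu(h)}/(1-u)$. So for $F$ the series is the first sum in $\Delta$. Hence \eqref{eq:D2} equals \eqref{eq:D1}.
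\end{proof}

\begin{remark}
Let $n=3$ and $\kappa\geq0$. For $(p,q)=(1,0)$, Theorem~\ref{thm:hodge} is the equality $g_{(f,G)}=j_{G^T}$ of \cite{ET}. For $0<p=q<1$ it says that the Dolgachev numbers of $(f,G)$ are the Gabrielov numbers of $(f^T,G^T)$. The alternating sum over all $p,q$ is $e_{\rm st}(\cX_{(f,G)})=\mu_{(F,G^T)}$.
\end{remark}

\section{Examples}\label{s:ex}
Let $f=y_1^{a_1}+\dots+y_n^{a_n}$ with $\sum1/a_i<1$. For $\Gamma=\{1\}$, Theorem~\ref{thm:main} identifies the Fukaya--Seidel category of the singularity $x_1^{a_1}+\dots+x_n^{a_n}-x_1\cdots x_n$ with the derived category of $\PP^{n-2}$ with isotropy of orders $a_1,\dots,a_n$ along $n$ general hyperplanes. If all $a_i$ equal $a$ and $\Gamma=G_0^T$, we obtain the Fermat hypersurface of degree $a$ in $\PP^{n-1}$. For $\Gamma=G_0^T\rtimes S$ we obtain its quotient stack by an arbitrary group $S\subset\mathfrak S_n$.

Let $n=3$ and $F=x_1^a+x_2^a+x_3^a-x_1x_2x_3$ with $a>3$. For the trivial group, the group of cyclic permutations and $\mathfrak S_3$, the mirrors are $\PP^1_{a,a,a}$, $\PP^1_{3,3,a}$ and $\PP^1_{2,3,2a}$ respectively. If $a$ is even, then $(x_1,x_2,x_3)\mapsto(x_2,-x_1,-x_3)$ generates a cyclic group of order four which is a non-split extension of $S$ by $G^T$. It is not of the form considered in \cite{EG}, but Theorem~\ref{thm:main} applies to it.

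Finally, let $f=y_1^3y_2+y_2^3y_3+y_3^3y_1$. Then $F$ has a singularity of type $T_{7,7,7}$ and $G_0^T=\ZZ/7\ZZ$ \cite{ET}. The category $\Fuk(F)\orb G_0^T$ is the derived category of the Klein quartic. For the non-abelian group $\Gamma=\ZZ/7\ZZ\rtimes\ZZ/3\ZZ$ the mirror is the quotient of this quartic by the cyclic permutation, an elliptic curve with two isotropic points of order three.

\end{document}
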